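\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}_2}

\begin{document}

\title[The Fischer--Little theorem]{A short proof of the Fischer--Little theorem on even circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer and Little showed that nine graphs account for every failure to orient a graph so that its even circuits receive prescribed clockwise parities. We prove their theorem by a short induction that uses only Menger's theorem and ordinary ear decompositions. The idea is to delete an edge outside a maximal $2$-connected subgraph that is not spanning. After routine reductions, what lies outside such a subgraph is a single vertex or a path with some doubled edges, and in both situations the obstructions can be read off directly.
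\end{abstract}

\maketitle

\section{Introduction}

Walk around a circuit of even length in an oriented graph and count the edges that point forwards. The parity of the result, which is the same for both directions of travel, is the {\it clockwise parity} of the circuit. Can $K_4$ be oriented so that its three quadrilaterals are all clockwise even? If one triangle is directed cyclically and the other edges point towards it, then all three are clockwise odd. Each reversal of an edge affects exactly two of them, so the answer is no. Fischer and Little \cite{FL} determined all obstructions of this kind, for arbitrary prescriptions of parities. (See Theorem~\ref{main}.) This paper gives a simpler proof of their result.

\medskip

Their question came from Kasteleyn's method \cite{Ka} for counting perfect matchings, which needs an orientation that makes the alternating circuits clockwise odd. The journal version of \cite{FL} adds an equivalent form of the theorem for signed graphs. Hartmann and Little \cite{HL} solved the corresponding problem for bonds, and related realisability questions are treated by Little and Vince \cite{LV}. For circuits of one fixed even length see \cite{WY}. We know of no earlier proof of the theorem other than that of its authors.

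\medskip

We need some definitions to state the theorem. Graphs are finite and may have loops and parallel edges. Paths and circuits are identified with their edge sets, and $+$ denotes symmetric difference. A {\it cycle} is a set of edges in which every vertex has even degree.

\begin{defi}
Let $J$ assign a clockwise parity to each even circuit of a graph $G$. We call $G$ $J$-compatible if some orientation realises all these parities, and $J$-incompatible if none does.
\end{defi}

Suppose that a vertex of degree $2$ in a graph $H$ has distinct neighbours, and that contracting its two edges $e$ and $f$ produces the graph $F$. Then $H$ is an {\it even vertex splitting} of $F$. For each even circuit $C$ of $F$, exactly one of $C$ and $C\cup\{e,f\}$ is a circuit of $H$, and we say that it is {\it inherited} from $F$. An {\it even splitting} of $F$ is the result of zero or more even vertex splittings, and its inherited circuits are defined step by step. It is an {\it even subdivision} if it arises by replacing edges with paths of odd length.

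\medskip

The nine graphs of \cite{FL} are as follows.
\begin{itemize}
\item $O_1$ is $K_{2,3}$, and $O_2$ is $K_4$ with the three edges at one vertex subdivided once each.
\item $E_1$ consists of three parallel edges, $E_2$ is $K_4$, and $E_3$ is $K_4$ with the four edges of a quadrilateral subdivided once each.
\item $\Delta_1$ consists of three disjoint triangles $a_ib_ic_i$ and the edges $b_1a_2$, $b_2a_3$, $b_3a_1$. Contracting one, two or all of these three edges gives $\Delta_2$, $\Delta_3$, $\Delta_4$.
\end{itemize}
Each $O_i$ and $E_i$ has three even circuits, and each $\Delta_i$ has four. In all nine graphs the even circuits sum to $\emptyset$.

\begin{theo}[Fischer and Little]
\label{main}
Let $J$ assign a clockwise parity to each even circuit of a graph $G$. Then $G$ is $J$-incompatible if and only if it contains an even splitting $H$ of one of the nine graphs, say $F$, such that the number of inherited circuits which $J$ prescribes to be clockwise even is
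\begin{itemize}
\item even, if $F$ is $O_1$ or $O_2$;
\item odd, if $F$ is one of $E_1,E_2,E_3,\Delta_1,\Delta_2,\Delta_3,\Delta_4$.
\end{itemize}
In that case $H$ can be chosen so that the inherited circuits are its only even circuits, and so that it is an even subdivision of $F$ if $F$ is an $O_i$ or an $E_i$.
\end{theo}

We mention inherited circuits because splitting a vertex of degree $4$ can create further even circuits. By its last sentence, the theorem holds whether or not such splittings are admitted. The ``if'' direction is immediate from the following lemma.

\begin{lem}
\label{count}
Let $H$ be an even splitting of one of the nine graphs, say $F$. Under every orientation of $H$, the number of clockwise even inherited circuits is odd if $F$ is $O_1$ or $O_2$, and even otherwise.
\end{lem}

{\it Proof.} The inherited circuits still sum to $\emptyset$ after each splitting, since their sum is a cycle contained in the new path of length $2$. Hence reversing an edge affects an even number of them, and it is enough to examine one orientation. If each new path is made a directed path, then no clockwise parity changes. So we may take $H=F$.

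In $O_1$ and $E_1$ direct the three paths from one vertex of degree $3$ to the other. In $O_2$ and $E_2$ direct a triangle cyclically and the three remaining paths towards it. Then all three even circuits are clockwise even in $O_1$ and $O_2$, and none is in $E_1$ and $E_2$. In $E_3$ direct the subdivided quadrilateral cyclically. It is then clockwise even, and so is exactly one of the two even circuits through the diagonals. In $\Delta_i$ direct all edges the same way around the ring of triangles. The four even circuits become directed circuits, and so are clockwise even. \qed

\medskip

The two constant assignments give the following consequence, which \cite{FL} expresses in terms of the contraction of an odd circuit.

\begin{cor}
A graph can be oriented with all even circuits clockwise odd if and only if it contains no even subdivision of $O_1$ or $O_2$. It can be oriented with all even circuits clockwise even if and only if it contains no even subdivision of $E_1$, $E_2$ or $E_3$.
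\end{cor}

{\it Proof.} For the first assignment the number in Theorem~\ref{main} is always $0$. For the second it is $3$ for $O_i$ and $E_i$, and $4$ for $\Delta_i$. \qed

\medskip

Our proof of the ``only if'' direction shares its starting point with \cite{FL}. The problem is treated as a linear system over $\F$, the system is solved on a smaller graph, and the even circuits through the remaining part are compared. To carry this out, the arXiv version of \cite{FL} develops an arc decomposition theorem for even-circuit-connected graphs, introduces five auxiliary graphs, and analyses in a series of lemmas how further paths can meet the union of two even circuits. None of these steps is needed here. We choose the deleted edge so that each even circuit through it leaves a fixed $2$-connected subgraph only once. The route taken inside that subgraph is then irrelevant, and the routes outside it are easy to compare.

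\section{Two lemmas on arcs}

We write $VG$ and $EG$ for the vertex and edge sets of $G$. A {\it weighting} is a map $w:EG\to\F$, and we put $w(X)=\sum_{e\in X}w(e)$ for $X\subseteq EG$. In order to suppress vertices of degree $2$ we work with {\it signed graphs}, that is, graphs with a fixed weighting $\sigma$. From now on a set $X$ of edges is {\it even} if $\sigma(X)=0$ and {\it odd} otherwise. An ordinary graph is signed by giving every edge the value $1$.

A {\it digon} is a circuit with two edges. A graph is {\it $2$-connected} if it is connected and loopless, has at least two edges and has no cut vertex. Thus a digon is $2$-connected. For a subgraph $K$, a {\it $K$-arc} is a path that joins two distinct vertices of $K$ and has no edge or inner vertex in $K$. A path {\it from $X$ to $Y$} meets $X$ only in its first vertex and $Y$ only in its last, and may be a single vertex. Disjoint paths are vertex disjoint. We use the following standard facts, due to Menger and Whitney; see \cite[Chapter~3]{Di}.

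\begin{theo}
\label{standard}
Let $X$ and $Y$ be sets of vertices in a graph $G$.

(1) Either there are $k$ disjoint paths from $X$ to $Y$, or some set of fewer than $k$ vertices meets every path from $X$ to $Y$.

(2) Let $G$ be $2$-connected and $|Y|\ge2$. If $|X|\ge2$, there are two disjoint paths from $X$ to $Y$. From each vertex $t\notin Y$ there are two paths to $Y$ that share only $t$.

(3) If $K$ is a $2$-connected proper subgraph of a $2$-connected graph, then a $K$-arc exists, and $K\cup R$ is $2$-connected for every $K$-arc $R$.
\end{theo}

The first lemma describes the freedom that an odd circuit provides. The argument for (1) also occurs in \cite{FL}, and (2) is folklore.

\begin{lem}
\label{odd}
Let $K$ be a $2$-connected subgraph of a signed graph, and suppose that $K$ contains an odd circuit.

(1) Every $K$-arc $R$ lies in an even circuit of $K\cup R$.

(2) Every even cycle of $K$ is a sum of even circuits of $K$.

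(3) For every set $T$ of three vertices of $K$, there are in $K$ an odd circuit $O$ and three disjoint paths from $T$ to $VO$.
\end{lem}

{\it Proof.} (1) Join the ends of $R$ to an odd circuit by two disjoint paths in $K$. The two ways of closing up along that circuit have different parities.

\smallskip

(2) By Theorem~\ref{standard}(3), we can build $K$ from an odd circuit $O$ by adding arcs $R_1,\dots,R_n$ in turn. By (1), $R_i$ lies in an even circuit $C_i$ of $O\cup R_1\cup\dots\cup R_i$. A cycle of this subgraph contains all edges of $R_i$ or none. So, by adding $C_n,\dots,C_1$ where necessary, we turn any even cycle of $K$ into an even cycle contained in $O$, which must be empty.

\smallskip

(3) Choose an odd circuit $O$ of $K$ through as many vertices of $T$ as possible. If the three paths do not exist, then a set $S$ of at most two vertices meets every path in $K$ from $T$ to $VO$. In particular $T\cap VO\subseteq S$. Take $t\in T-S$, so that $t\notin VO$, and two paths in $K$ from $t$ to $VO$ that share only $t$. They meet $S$ in different vertices, so their union is an $O$-arc $R$ passing through $t$ and all of $S$. One of the two circuits of $O\cup R$ that include $R$ is odd. It contains more vertices of $T$ than $O$ does, a contradiction. \qed

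\medskip

The second lemma supplies the subgraph $K$. It is a variant, for signed graphs with parallel edges, of Kaugars' theorem that a simple $2$-connected graph of minimum degree at least $3$ stays $2$-connected after the deletion of a suitable vertex (see \cite{CKL}).

\begin{lem}
\label{outside}
Let $G$ be a $2$-connected signed graph of minimum degree at least $3$, with an odd circuit but no even digon. Then $G$ has a $2$-connected subgraph $K$, containing an odd circuit, such that $G$ arises from $K$ either

(A) by adding one vertex $x$ and edges joining it to at least three different vertices of $K$, or

(B) by adding a $K$-arc and doubling at least one of its edges.
\end{lem}

{\it Proof.} Let $O$ be an odd circuit with fewest edges. If $VO=VG$, then by the degree condition some edge $e\notin O$ joins two vertices of $O$. It lies in an even circuit $Z$ of $O\cup\{e\}$. As $|Z|\ge3$, the odd circuit $O+Z$ has $|O|-|Z|+2<|O|$ edges, which is impossible. We may therefore choose a subgraph $K$ maximal subject to being $2$-connected, including $O$ and having $VK\ne VG$. By maximality and Theorem~\ref{standard}(3),
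\begin{equation}
\label{all}
\text{every $K$-arc passes through all of $VG-VK$.}
\end{equation}

Let $P=x_0x_1\dots x_n$ be a $K$-arc. Then $n\ge2$ and $VG-VK=\{x_1,\dots,x_{n-1}\}$. Suppose first that every edge outside $K\cup P$ is parallel to an edge of $P$. There is such an edge at $x_1$, and three parallel edges would include an even digon. So (B) holds.

Otherwise some edge $e$ outside $K\cup P$ is parallel to no edge of $P$. By \eqref{all} it is not itself a $K$-arc, so it has an end $x_i$ with $0<i<n$. Its other end is not on $P$, since a short cut of $P$ would contradict \eqref{all}. That end is thus in $VK-\{x_0,x_n\}$, and $e$ extends each of $x_0\dots x_i$ and $x_i\dots x_n$ to a $K$-arc. Now \eqref{all} gives both $i=n-1$ and $i=1$, so (A) holds with $x=x_1$. \qed

\section{Proof of Theorem~\ref{main}}

In the language of signed graphs the nine obstructions fall into three types.

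\begin{defi}
A signed graph is basic if it is one of the following.
\begin{itemize}
\item An even theta: three internally disjoint paths of equal parity between two distinct vertices.
\item An odd $K_4$: a subdivision of $K_4$ in which all four subdivided triangles are odd.
\item A necklace: a graph obtained from a circuit by choosing three edge disjoint non-empty paths $P_1,P_2,P_3$ in it and joining the ends of each $P_i$ by a new path $Q_i$, with new inner vertices, so that $P_i\cup Q_i$ is odd.
\end{itemize}
\end{defi}

An even theta or odd $K_4$ has three even circuits, and at any vertex of degree $3$ each pair of edges is used by exactly one of them. A necklace has, apart from the odd circuits $P_i\cup Q_i$, eight circuits, given by choosing $P_i$ or $Q_i$ for each $i$. Four of these are even, and each $P_i$ or $Q_i$ lies in two of the four. Thus the even circuits of a basic graph always sum to $\emptyset$.

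\begin{lem}
\label{nine}
An ordinary graph that is basic is an even subdivision of an $O_i$ or an $E_i$, or an even splitting of a $\Delta_i$. All its even circuits are inherited.
\end{lem}

{\it Proof.} An even theta is an even subdivision of $O_1$ if its paths are even, and of $E_1$ if they are odd. For an odd $K_4$, consider the edges of $K_4$ that have become even paths. Every triangle has an even number of them, so they form a cut. This cut is empty, a star or a quadrilateral, giving $E_2$, $O_2$ or $E_3$ respectively. In a necklace, shorten paths by contracting two edges at a time until each $P_i\cup Q_i$ is a triangle and each of the three connecting paths has length $0$ or $1$. The result is one of $\Delta_1,\dots,\Delta_4$. The last assertion follows by counting even circuits. \qed

\medskip

Let $\varphi$ be a map from the even circuits of a signed graph to $\F$. A weighting $w$ {\it represents} $\varphi$ if $w(C)=\varphi(C)$ for every even circuit $C$. The next theorem is the heart of the proof.

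\begin{theo}
\label{linear}
Let $G$ be a signed graph and $\varphi$ a map from its even circuits to $\F$. If $\varphi$ sums to $0$ over the even circuits of each basic subgraph of $G$, then some weighting represents $\varphi$.
\end{theo}

{\it Proof.} We use induction on the number of even circuits, beginning with three reductions that do not increase this number. First, the blocks of $G$ can be weighted separately, and a block with at most one edge or with no even circuit is trivial. So let $G$ be $2$-connected and have an even circuit. Secondly, if $G$ has no odd circuit, add an edge parallel to an existing edge and of the opposite parity. The new edge lies in no even circuit, and hence in no basic subgraph. Now $G$ has circuits of both parities, so it is not a circuit. Thirdly, as long as there is a vertex of degree $2$, replace the path formed by its two edges with a single edge of the same parity. This preserves $2$-connectedness, the circuits with their parities, and the hypothesis on $\varphi$. A weight on the new edge can be transferred to one of the two old edges. We may thus assume that $G$ has minimum degree at least $3$.

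Below we shall choose an edge $g$ that lies in an even circuit. By induction some weighting $w$ represents $\varphi$ on $G-g$; put $w(g)=0$. Replacing $\varphi(C)$ by $\varphi(C)+w(C)$ affects neither the hypothesis nor the conclusion. Once $g$ is chosen we may therefore assume that
\begin{equation}
\label{zero}
\varphi(C)=0\quad\text{for every even circuit $C$ with $g\notin C$.}
\end{equation}
It then suffices to show that {\it $\varphi$ is constant on the even circuits through $g$}, for we can give this constant weight to $g$ and weight $0$ to all other edges.

\smallskip

{\it Case~1: $G$ has an even digon $Z$.} Choose $g\in Z$. If $C\neq Z$ is an even circuit through $g$, then $C\cup Z$ is an even theta whose third circuit $C+Z$ avoids $g$. Hence $\varphi(C)=\varphi(Z)$, as required.

\smallskip

In the remaining cases there is no even digon, and we take $K$ from Lemma~\ref{outside}. In situation (A) let $g$ be any edge at $x$, and in situation (B) let $g$ be an edge of one of the digons created by doubling. In both situations there are at least two $K$-arcs, and $g$ lies in a $K$-arc. By Lemma~\ref{odd}(1), $g$ lies in an even circuit. Moreover every even circuit through $g$, not being a digon, consists of one $K$-arc and a path in $K$.

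We claim that, for each $K$-arc $R$, all even circuits of $K\cup R$ that include $R$ have the same value of $\varphi$. Indeed, any other $K$-arc lies in an even circuit, and this circuit is not in $K\cup R$. So by induction some weighting $w_R$ represents $\varphi$ on $K\cup R$. By \eqref{zero} and Lemma~\ref{odd}(2), $w_R$ vanishes on every even cycle of $K$. If $C$ and $C'$ are two of the circuits in question, then $C+C'$ is such a cycle, and so $\varphi(C)+\varphi(C')=w_R(C+C')=0$.

Denote the common value by $c(R)$. By \eqref{zero}, $c(R)=0$ if $g\notin R$. It remains to prove that $c$ is constant on the $K$-arcs through $g$.

\smallskip

{\it Case~2: (A) holds.} The $K$-arcs are the pairs of non-parallel edges at $x$. Let $eg$ and $fg$ be two of them, and suppose first that $e$ and $f$ are not parallel. Lemma~\ref{odd}(3) joins the ends of $e,f,g$ in $K$ to an odd circuit $O$ by three disjoint paths. With $O$ and $e,f,g$, these paths form a subdivision of $K_4$. Its three subdivided triangles through $x$ sum to $O$, so either none or two of them are even. If none is even we have an odd $K_4$, and if two are even their union is an even theta. Either way we obtain a basic subgraph whose edges at $x$ are $e$, $f$ and $g$. By hypothesis
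\[
c(eg)+c(fg)+c(ef)=0,
\]
and the last term is $0$. Thus $c(eg)=c(fg)$. If $e$ and $f$ are parallel, take an edge $h$ from $x$ to a third neighbour. Then $c(eg)=c(hg)=c(fg)$ by what we have just shown.

\smallskip

{\it Case~3: (B) holds.} A $K$-arc is specified by choosing one edge from each digon outside $K$. Let $Z$ be the digon containing $g$. As the choices can be changed one at a time, it is enough to show that $c(R)=c(R+D)$ whenever $R$ is a $K$-arc through $g$ and $D\ne Z$ is a digon outside $K$. Join the ends of $R$ to an odd circuit $O$ of $K$ by two disjoint paths in $K$. These paths, the arc $R$ and the three odd circuits $O$, $D$, $Z$ form a necklace. Each of the arcs $R$, $R+D$, $R+Z$, $R+D+Z$ lies in exactly one of its four even circuits. By hypothesis
\[
c(R)+c(R+D)+c(R+Z)+c(R+D+Z)=0.
\]
The last two arcs avoid $g$, and so $c(R)=c(R+D)$. \qed

\medskip

We can now prove the ``only if'' direction of Theorem~\ref{main}. Let $G$ be $J$-incompatible and orient it arbitrarily. For an even circuit $C$ put $\varphi(C)=0$ if $C$ has the clockwise parity prescribed by $J$, and $\varphi(C)=1$ otherwise. No weighting represents $\varphi$, since reversing the edges of weight $1$ would then realise $J$. By Theorem~\ref{linear}, $G$ has a basic subgraph $H$ in which an odd number of even circuits have the wrong clockwise parity. So the number of even circuits of $H$ that $J$ prescribes to be clockwise even differs in parity from the number that are clockwise even. By Lemmas~\ref{nine} and~\ref{count}, $H$ has all the properties stated in Theorem~\ref{main}. \qed

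\end{document}
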